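\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathfrak{o}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}

\title[Periods and preperiods of free subgroup numbers]{Periods and
preperiods of free subgroup numbers modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and M\"uller determined when the free subgroup numbers of a
finitely generated virtually free group are ultimately periodic modulo
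$p^\alpha$. For every such group and prime, we find the exact growth rate of
the preperiod in $\alpha$, and we describe the least period in terms of a
constant of Wall type. For the free group of rank two and every odd prime
$p$, the least period modulo $p^\alpha$ is exactly $p^{\alpha-1}$ times the
least period modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\Gamma$ be a finitely generated virtually free group, and let
$m=m_\Gamma$ be the smallest positive integer divisible by the order of each
finite subgroup of $\Gamma$. We write $f_\lambda=f_\lambda(\Gamma)$ for the
number of free subgroups of index $\lambda m$. In \cite[Theorem~1]{KM},
Krattenthaler and M\"uller decide when $(f_\lambda)_{\lambda\ge1}$ is
ultimately periodic modulo a prime power $p^\alpha$. If $\Gamma$ is not
virtually cyclic, this happens for all $\alpha$, unless $p\mid m$ and an
invariant $\mu_p(\Gamma)$ vanishes, in which case it happens for no $\alpha$.

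Our aim is a quantitative form of this theorem, covering its whole range.
Denote by $\omega(\alpha)$ the least period modulo $p^\alpha$, and by
$\lambda_0(\alpha)$ the preperiod, that is, the least integer $\lambda_0\ge0$
such that $f_{\lambda+\omega(\alpha)}\equiv f_\lambda\pmod{p^\alpha}$ for all
$\lambda>\lambda_0$. Our main result (Theorem~\ref{Thm:Main}) shows that
either the sequence is purely periodic modulo every power of $p$, or
\[
\lambda_0(\alpha)\le\frac{\alpha-1}{\sigma}\quad\text{and}\quad
\lim_{\alpha\to\infty}\frac{\lambda_0(\alpha)}{\alpha}=\frac1\sigma
\]
for an explicitly defined rational number $\sigma=\sigma(\Gamma,p)\ge1/p$.
Moreover, $\omega(\alpha)$ is either bounded or eventually a constant multiple
of $p^\alpha$.

The closest earlier results are the following. For $p\nmid m$, the proof in
\cite{KM} bounds $\omega(\alpha)$ by a power of $p$ whose exponent is
quadratic in $\alpha$; no general estimate for the preperiod is given there.
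For lifts of $\PSL_2(\Z)$ and of $C_2\ast C_4$, the denominators of the
generating functions modulo $p^\alpha$ are identified in \cite{KM2}, and the
least periods for $\PSL_2(\Z)$ are found for $p=7,11,13$. Linear lower bounds
for the $2$-adic valuation of $f_\lambda$ for lifts of certain Hecke groups
appear in \cite[Sec.~7]{KKM}. The non-periodic case is treated modulo $p$ by
M\"uller and Schlage-Puchta \cite{MuPu}, and modulo $p^\alpha$ in \cite{KM3};
we borrow from \cite{KM3} the idea of expanding around an algebraic series.
Our passage from $p$ to $p^\alpha$ for linear recurrences follows the
classical pattern of Ward \cite{Ward} and Wall \cite{Wall}.

For most pairs $(\Gamma,p)$, the preperiod is governed by the $p$-adic zeros
of a hypergeometric series (Section~\ref{Sec:Newton}). Most of the work
concerns the pairs for which no zeros are available, and where long runs of
highly divisible terms have to be excluded by other means. This occupies
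Sections~\ref{Sec:B}, \ref{Sec:Gap} and~\ref{Sec:Straight}. The results are
stated in Section~\ref{Sec:Results}, where we also say what is left open, and
their proofs are assembled in Sections~\ref{Sec:PfPre}--\ref{Sec:PfMain}. We
do not use the periodicity theorem of \cite{KM}.

\section{Preliminaries on free subgroup numbers}
\label{Sec:Prelim}

\noindent Write $\Gamma$ as the fundamental group of a finite graph of finite
groups, with vertex groups $\Gamma(v)$ and with one edge group $\Gamma(e)$
for each geometric edge. For $\kappa\mid m$ put
\[
\zeta_\kappa=\#\{e:|\Gamma(e)|\text{ divides }\kappa\}
-\#\{v:|\Gamma(v)|\text{ divides }\kappa\}.
\]
We need the following results of M\"uller \cite{Mu}; see also
\cite[Sec.~2]{KM}. One has $\zeta_\kappa\ge0$ for $\kappa<m$, and
$\zeta_m\ge-1$. A free subgroup of index $m$ has rank
$\mu=1+\sum_{\kappa\mid m}\varphi(m/\kappa)\zeta_\kappa$, where $\varphi$ is
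Euler's function. Finally, with $\theta=z\,d/dz$ and
\begin{equation}\label{Eq:g}
g_\lambda=\frac{\prod_e(\lambda m/|\Gamma(e)|)!\,
|\Gamma(e)|^{\lambda m/|\Gamma(e)|}}
{\prod_v(\lambda m/|\Gamma(v)|)!\,|\Gamma(v)|^{\lambda m/|\Gamma(v)|}},
\end{equation}
the series $F=\sum_{\lambda\ge1}f_\lambda z^\lambda$ and
$G=\sum_{\lambda\ge0}g_\lambda z^\lambda$ satisfy
\begin{equation}\label{Eq:FG}
F=m\,\theta G/G.
\end{equation}
For $\mu\le1$ the sequence $(f_\lambda)$ is constant or equals
$1,0,0,\dots$; see \cite{KM}. \emph{We assume throughout that $\mu\ge2$.}

List each integer $k$ with $1\le k<m$ exactly $\zeta_{\gcd(k,m)}$ times, and
list $m$ exactly $\zeta_m+1$ times. We call the resulting numbers
$k_1\le\dots\le k_\mu$ the \emph{parameters} of $\Gamma$. Note that
$k_1\mid m$, and that $k\mapsto m-k$ permutes the parameters below $m$. When
$\lambda$ increases by $1$, a factor in \eqref{Eq:g} belonging to a group of
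order $n$ is multiplied by $\prod_{1\le k\le m,\,n\mid k}(\lambda m+k)$. Hence
\begin{equation}\label{Eq:Rec}
m(\lambda+1)g_{\lambda+1}=P(m\lambda)g_\lambda,\qquad
P(x)=\prod_{j=1}^\mu(x+k_j).
\end{equation}
If $p\mid m$, the invariant $\mu_p=\mu_p(\Gamma)$ of \cite{KM} is the number
of parameters divisible by $p$.

Let $v_p$ be the $p$-adic valuation on $\overline\Q_p$ with $v_p(p)=1$. Set
\[
t_j=v_p(\gcd(k_j,m)),\qquad t=\max_jt_j,\qquad \beta=t_1+\dots+t_\mu-t.
\]
Call $k_j$ \emph{leading} if $t_j=t$, and let $\nu$ be the number of leading
parameters. We distinguish three cases:
\[
\text{(A) }\nu=1;\qquad
\text{(B) }\nu\ge2,\ t<v_p(m);\qquad
\text{(C) }\nu\ge2,\ t=v_p(m).
\]
All primes $p\nmid m$ fall under (C), with $t=\beta=0$ and $\nu=\mu$. In
Cases (A) and (B) we put $\sigma=\beta$; in these cases $p\mid m$, and
$\beta=0$ if, and only if, $\mu_p\le1$. In Case (C) we put
\begin{equation}\label{Eq:sigma}
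d=\max\{\lambda:v_p(g_\lambda)=0\},\qquad
\sigma=\inf_{\lambda>d}\frac{v_p(g_\lambda)}{\lambda-d},\qquad
\sigma_\infty=\beta+\frac{\nu-1}{p-1}.
\end{equation}
Lemma~\ref{Lem:sigma} will show that $d$ is finite and that
$0<\sigma\le\sigma_\infty$.

\section{The results}
\label{Sec:Results}

\noindent The hypothesis of our main theorem excludes only the pairs for which
$(f_\lambda)$ is not ultimately periodic.

\begin{theorem}\label{Thm:Main}
Let $\Gamma$ be a finitely generated virtually free group with $\mu\ge2$, and
let $p$ be a prime such that $p\nmid m$ or $\mu_p>0$.
\begin{enumerate}
\item[(i)] If $p\mid m$ and $\mu_p=1$, then $\lambda_0(\alpha)=0$ for all
$\alpha$.
\item[(ii)] In all other cases, $\sigma$ is rational, $\sigma\ge1/p$, and
\[
\lambda_0(\alpha)\le\frac{\alpha-1}\sigma\quad(\alpha\ge1),\qquad
\lambda_0(\alpha)\sim\frac\alpha\sigma\quad(\alpha\to\infty).
\]
The upper bound is attained up to an additive constant for infinitely many
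$\alpha$.
\item[(iii)] There is an integer $\omega_*$ prime to $p$ such that
$\omega(\alpha)\mid\omega_*p^{\alpha-1}$ for all $\alpha$. Either
$\omega(\alpha)$ is bounded, or there is an integer $c\ge1$ with
$\omega(\alpha)=\omega_*p^{\alpha-c}$ for all large $\alpha$.
\end{enumerate}
\end{theorem}

Theorem~\ref{Thm:Main} rests on two more precise statements. The first
concerns the \emph{defect} $\alpha/\sigma-\lambda_0(\alpha)$.

\begin{theorem}\label{Thm:Pre}
Suppose that $\sigma>0$. Then
$\lambda_0(\alpha)\le\max\{0,(\alpha-1-t)/\sigma\}$, and the defect is bounded
on an infinite set of $\alpha$. Furthermore:
\begin{enumerate}
\item[(i)] In Case {\em(A)},
$\lambda_0(\alpha)=\lfloor(\alpha-1-t)/\sigma\rfloor$ for all $\alpha>t$.
\item[(ii)] In Case {\em(B)}, the defect is $O(\log\alpha)$.
\item[(iii)] In Case {\em(C)}, the defect is an ultimately periodic function
of $\alpha$ if $\sigma<\sigma_\infty$, and it is $o(\alpha)$ if
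$\sigma=\sigma_\infty$.
\end{enumerate}
If $p\nmid m$ and $p>m/k_1$, then $\sigma<\sigma_\infty$, and, with
$d_j=\lceil pk_j/m\rceil-1$, we have $d=d_1$ and
\begin{equation}\label{Eq:sigmaExpl}
\sigma=\min\Big(\Big\{\frac{\mu-1}p\Big\}\cup
\Big\{\frac{j-1}{d_j-d_1}:d_j>d_1\Big\}\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{Thm:Per}
{\em(i)} If $p\mid m$ and $\mu_p\ge2$, or if $p\nmid m$ and $p<m/k_1$, then
$f_\lambda\to0$ in $\Z_p$, so that $\omega(\alpha)=1$.

{\em(ii)} Let $p\mid m$ and $\mu_p=1$. Let $K$ be the product of the
parameters prime to $p$, and $\omega_*$ its order modulo $p$. Then
$\omega(\alpha)\mid\omega_*p^{\alpha-1}$, and there is an integer $c\ge1$ with
$\omega(\alpha)=\omega_*p^{\alpha-c}$ for large $\alpha$. If $p$ is odd and
$w=v_p(K^{p-1}-1)<2t$, then
\[
\omega(\alpha)=\omega_*\,p^{\max(0,\alpha-t-w)}\qquad\text{for all }\alpha>t.
\]

{\em(iii)} Let $p\nmid m$ and $p>m/k_1$. Let $\omega_*$ be the least common
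multiple of the orders of the zeros of $g_0+g_1z+\dots+g_dz^d$ in
$\overline\F_p^{\,\times}$. Then there is $c\in\{1,2,\dots,\infty\}$ such that
\[
\omega(\alpha)=\omega_*\,p^{\max(0,\alpha-c)}\qquad\text{for all }\alpha\ge1,
\]
with one proviso: if $k_1=m$ and $(p-1)\mid(\mu-1)$, there is $c_0$ with
$1\le c_0\le c$ such that the value is $p\,\omega_*$ instead for
$c_0<\alpha\le c$. We have $c=\infty$ if, and only if, all zeros of $G$ in the
closed unit disc of $\overline\Q_p$ are roots of unity.
\end{theorem}

To ask whether $c=1$ is the analogue of Wall's question \cite{Wall} on
Fibonacci numbers. For the free group of rank two, we can answer it for every
odd prime.

\begin{theorem}\label{Thm:Wall}
Suppose that $\Gamma$ has a finite normal subgroup, of order $m$, with free
quotient of rank $\mu\ge2$. Let $p\nmid m$ be an odd prime. Assume either that
$\mu=2$, or that $p\nmid\mu-1$ and $m^{p-1}(p-1)!\not\equiv-1\pmod{p^2}$. Then
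$\omega(\alpha)=p^{\alpha-1}\omega(1)$ for all $\alpha\ge1$.
\end{theorem}

\begin{remarks}
(1) For the free group $F_\mu$ we get $\sigma=(\mu-1)/p$ for every $p$. In
particular, the constant in the universal bound
$\lambda_0(\alpha)\le p(\alpha-1)$ cannot be lowered. The group
$(C_2\times F_3)\ast\Z$ has parameters $1,2,2,2,2$, and $\sigma=2/(p-1)$ for
odd $p$. Thus both sets in \eqref{Eq:sigmaExpl} are needed.

\smallskip
(2) The group $C_2\ast C_6$ has parameters $1,3,5$. By
Theorem~\ref{Thm:Per}(ii), its least period modulo $3^\alpha$ is
$2\cdot3^{\alpha-2}$ for $\alpha\ge2$. So the period $2\cdot3^{11}$ given for
$\alpha=9$ in the arXiv version of \cite{KM} is not the least one.

\smallskip
(3) The error term in Theorem~\ref{Thm:Pre}(ii) is optimal; see
Remark~\ref{Rem:log}. We do not know whether $o(\alpha)$ in
Theorem~\ref{Thm:Pre}(iii) can be replaced by $O(\log\alpha)$.

\smallskip
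(4) We do not prove that $c$ is always finite in Theorem~\ref{Thm:Per}(iii).
Passing from $\Gamma$ to $\Gamma\times C_\ell$ replaces $G(z)$ by
$G(\ell^{\mu-1}z)$, so $c=\infty$ for at most one $\ell$ prime to $p$. For
$F_2\times C_\ell$ with $\ell$ odd and $p=2$, finiteness of $c$ is equivalent
to $\sum_nn!\,(\pm\ell)^n\ne0$ in $\Q_2$ for both signs. See \cite{EMS} for
open non-vanishing problems of this kind. There is no uniform bound on $c$.
Indeed, for $\PSL_2(\Z)\times C_\ell$ and $p=7$ we have $d=1$, and the proof
gives $c=v_7((\ell\gamma)^6-1)$ with a fixed $\gamma\in\Z_7^\times$.
\end{remarks}

\section{Rescaling the differential equation}
\label{Sec:Rescale}

\noindent By \eqref{Eq:Rec} we have $m\theta G=zP(m\theta)G$. By
\eqref{Eq:FG}, conjugation by $G$ turns the operator $m\theta$ into
$m\theta+F$. Hence
\begin{equation}\label{Eq:Ric}
F=z\,P(m\theta+F)\,1.
\end{equation}
Put $\tilde m=m/p^t$, $\tilde g_\lambda=p^{-\beta\lambda}g_\lambda$ and
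$\tilde f_\lambda=p^{-t-\beta\lambda}f_\lambda$, with generating functions
$\tilde G$ and $\tilde F$, and let
\[
\tilde P(x)=p^{-t-\beta}P(p^tx)=\prod_{j=1}^\mu
\big(p^{t-t_j}x+k_j/p^{t_j}\big)\in\Z[x].
\]
Then $\tilde F=\tilde m\,\theta\tilde G/\tilde G$, and
\begin{equation}\label{Eq:Tilde}
\tilde m(\lambda+1)\tilde g_{\lambda+1}
=\tilde P(\tilde m\lambda)\tilde g_\lambda,\qquad
\tilde F=z\,\tilde P(\tilde m\theta+\tilde F)\,1.
\end{equation}
The second equation determines the $\tilde f_\lambda$ recursively and shows
that they are integers. Thus, in all cases,
\begin{equation}\label{Eq:Lower}
v_p(f_\lambda)\ge t+\beta\lambda.
\end{equation}
If $k_j$ is not leading, then $v_p(k_j)=t_j<t$, so the corresponding factor of
$\tilde P$ is a non-zero constant modulo $p$.

\section{A single leading parameter}
\label{Sec:A}

\noindent In Case (A), the symmetry of the parameters forces the leading
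parameter $k$ to be $m$ or $m/2$. Hence $v_p(k)=t$, and $t\ge1$ since
$\mu\ge2$.

\begin{lemma}\label{Lem:A}
In Case {\em(A)} we have $v_p(f_\lambda)=t+\beta\lambda$ for all
$\lambda\ge1$. If $\beta=0$, then $f_\lambda=kK^\lambda\psi(\lambda)$ for a
locally analytic function $\psi:\Z_p\to1+p\Z_p$ satisfying
\[
v_p\big(\psi(x+n)-\psi(x)\big)\ge
\begin{cases}v_p(n),&p=2,\\ v_p(n)+2t,&p\text{ odd}.\end{cases}
\]
\end{lemma}

\begin{proof}
Modulo $p$, Equation \eqref{Eq:Tilde} reads
$\tilde F\equiv uz(\tilde F+k/p^t)$ with a unit $u$. So all $\tilde f_\lambda$
are units.

Let $\beta=0$. Write $P(x)=(x+k)P_0(x)$, so that $K=P_0(0)$, and put
$\epsilon=m/k\in\{1,2\}$. Let $(\tau,b)=(k,1)$ if $p=2$, and
$(\tau,b)=(k^2,2)$ if $p$ is odd. Then
\[
P_0(kx)=K\Big(1+\sum_{j\ge1}\tau^jC_j(x)\Big),\qquad
C_j\in\Z_p[x],\quad\deg C_j\le bj.
\]
This is clear for $p=2$. For odd $p$, the non-leading parameters come in pairs
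$k_j$, $m-k_j$, each contributing the factor
$k_j(m-k_j)+k^2(x^2+\epsilon x)$.

Put $W=1+F/k$, $D=\epsilon\theta+W-1$ and $X=1/(1-Kz)$. Equation
\eqref{Eq:Ric} says that $W=1+zP_0(kD)W$. This has a unique power series
solution, and is equivalent to
\[
W=X+(X-1)\sum_{j\ge1}\tau^jC_j(D)W.
\]
Regard $\tau$ as an indeterminate. Since $\theta X=X(X-1)$, we can solve
recursively, and obtain $W=X+\sum_{j\ge1}\tau^jW_j$ with $W_j\in X\Z_p[X]$.
Give $X$ weight $1$ and $\tau$ weight $-(b+1)$. If $W$ has weight at most $1$,
then $\tau^j(X-1)C_j(D)W$ has weight at most $bj+2-(b+1)j\le1$. By induction,
$\deg W_j\le(b+1)j+1$.

For the actual value of $\tau$ the series converges $p$-adically. The
coefficient of $z^\lambda$ in $X^{i+1}$ is $K^\lambda\binom{\lambda+i}i$. So
$f_\lambda=kK^\lambda\psi(\lambda)$ with $\psi=1+\sum_{j\ge1}\tau^jq_j$, where
$q_j(x)$ is a $\Z_p$-linear combination of the $\binom{x+i}i$ with
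$i\le(b+1)j$. The valuations of the Mahler coefficients of $\psi$ thus grow at
least linearly. By Amice's theorem \cite{Amice}, such a function is locally
analytic.

Finally, Vandermonde's identity gives
$v_p\big(\binom{x+n}i-\binom xi\big)\ge v_p(n)-\lfloor\log_pi\rfloor$. For
$p=2$ we have $jt\ge\lfloor\log_22j\rfloor$, as required. For odd $p$ we have
$2jt-\lfloor\log_pi\rfloor\ge2t$ for $1\le i\le3j$, except when $p=i=3$ and
$j=1$. However,
\[
(\epsilon\theta+X-1)X^i=(\epsilon i+1)X^i(X-1).
\]
So the coefficient of $X^4$ in $W_1$ is a multiple of
$(\epsilon+1)(2\epsilon+1)\in\{6,15\}$, which supplies the missing factor $3$.
\end{proof}

\section{Leading parameters of small valuation}
\label{Sec:B}

\noindent Assume that we are in Case (B). If $\kappa\mid m$ and
$v_p(\kappa)=t$, then $p\mid m/\kappa$, so the units modulo $m/\kappa$ are
equidistributed over $\F_p^\times$. Consequently, $b=\nu/(p-1)$ is an integer,
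$u=\tilde P(0)$ is a unit, and
\[
\tilde P(x)\equiv u\,R(x)\pmod p,\qquad R(x)=(1-x^{p-1})^b.
\]

\begin{lemma}\label{Lem:B}
In Case {\em(B)}, the series $\tilde F$ is not rational modulo $p$. There is a
constant $C$ such that, for every $k\ge1$, each interval of length $Ck$
contained in $[0,p^k/b)$ contains an integer $\lambda$ with
$v_p(\tilde f_\lambda)<k$.
\end{lemma}

\begin{proof}
All implied constants are independent of $k$. Let $\Phi(z)=\tilde F(z/u)$. As
$p\mid\tilde m$, Equation \eqref{Eq:Tilde} takes the form
\[
\Phi=zR(\Phi)+pz\,\mathcal P(\Phi,\theta\Phi,\dots),
\]
with a polynomial $\mathcal P$ over $\Z_p$. Define $y\in z\Z[[z]]$ by
$y=zR(y)$. Then $\Phi\equiv y\pmod p$. Over $\F_p$, the rational function
$z=y/R(y)$ has degree $\nu\ge2$, so $y\notin\F_p(z)$. This is the first
assertion.

\smallskip
\emph{Step 1: expansion in $y$.} Put
\[
J=1-zR'(y)=\frac{1+(\nu-1)y^{p-1}}{1-y^{p-1}},\qquad
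E=(1-y^{p-1})\big(1+(\nu-1)y^{p-1}\big).
\]
The ring $A=\Z_p[y,1/E]$ contains $z$, $J^{\pm1}$ and $\theta y=y/J$. Let
$A_n$ consist of the polynomials of degree at most $n$ in $y$ and $1/E$. Then
$\theta A_n\subseteq A_{n+O(1)}$. Substituting $\Phi=y+pZ$ and dividing by
$pJ$, we obtain
\[
Z=Z_0+p\,\mathcal Q(Z,\theta Z,\dots),
\]
where $Z_0\in A$ and $\mathcal Q$ is a polynomial over $A$. The unique
solution is $Z=\sum_jp^jZ_j$, where $Z_j$ is, for $j\ge1$, the coefficient of
$\tau^{j-1}$ in the value of $\mathcal Q$ at $\sum_i\tau^iZ_i$ and its
derivatives. Each term of $Z_j$ has boundedly many factors $\theta^rZ_i$, with
indices $i$ adding up to $j-1$. Induction gives $Z_j\in A_{O(j+1)}$. Hence
$\Phi J\equiv B_k(y)/E^{e_k}\pmod{p^k}$, with a polynomial $B_k$ and with
$e_k,\deg B_k=O(k)$.

\smallskip
\emph{Step 2: clearing denominators.} Let $S=R(y)/y=1/z$. The ring
$\F_p[y^{\pm1}]/(E)$ is finite, so there is a monic $M\in\Z[x]$ with
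$M(S)\in(p,E)\Z[y^{\pm1}]$. Put
\[
\Psi=M(1/z)^{e_k+k}\,\Phi=\sum_n\psi_nz^n.
\]
Then $\Psi J$ is congruent modulo $p^k$ to a Laurent polynomial
$L=\sum_{|i|\le C_1k}L_iy^i$ over $\Z_p$. Since $dz/z=J\,dy/y$, change of
variables in the residue gives
\begin{equation}\label{Eq:CT}
\psi_n\equiv\CT(LS^n)=\sum_rL_{n-(p-1)r}\,(-1)^r\binom{bn}r\pmod{p^k},
\end{equation}
where $\CT$ denotes the constant term in $y$.

There is an $n_0$ with $C_1k\le n_0=O(k)$ for which $\psi_{n_0}$ is a unit.
Indeed, the reduction of $\Psi-\sum_{n<C_1k}\psi_nz^n$ modulo $p$ is a
rational function of $y$ of degree $O(k)$. It is non-zero because
$y\notin\F_p(z)$. So its order of vanishing $n_0$ at $y=0$ is $O(k)$.

\smallskip
\emph{Step 3: translating $n_0$.} Let $p^l$ be the least power of $p$
exceeding $bn_0$, and let $n=n_0+(p-1)p^ln'$ with $n'\ge0$. The indices
occurring in \eqref{Eq:CT} are $r=r_0+p^ln'$, with
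$0\le r_0\le2n_0/(p-1)\le bn_0$. We have
\[
\binom{bn}{r}\Big/\binom{bn}{p^ln'}
=\prod_{i=1}^{r_0}\frac{bn_0-i+1+(\nu-1)p^ln'}{i+p^ln'}
\in\binom{bn_0}{r_0}(1+p\Z_p),
\]
because $i$ and $bn_0-i+1$ lie strictly between $0$ and $p^l$. Therefore
\[
\CT(LS^n)\in\pm\binom{bn}{p^ln'}\big(\CT(LS^{n_0})+p\Z_p\big).
\]
The second factor is a unit, and the first has valuation at most $\log_p(bn)$.
So $\psi_n\not\equiv0\pmod{p^k}$ as long as $bn<p^k$. These $n$ form a
progression with first term and difference $O(k)$, and $\psi_n$ is a
$\Z_p$-linear combination of $\tilde f_n,\dots,\tilde f_{n+O(k)}$. The lemma
follows.
\end{proof}

For $t=0$, the first assertion is the known non-periodicity in the case
$\mu_p=0$.

\begin{remark}\label{Rem:log}
Let $\Gamma=\SL_2(\Z)$ and $p=2$. Here $m=12$, the parameters are $2,10$, and
$t=\sigma=1$. We may take $M(x)=x$, so that $\Psi$ is a shift of $\Phi$. If
$n-i$ and $n+i$ both lie in $[2^{2k}-2^k,2^{2k})$, their binary addition has
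at least $k$ carries, and $2^k\mid\binom{2n}{n-i}$. Let $k$ be large and
$\alpha=2^{2k}-2^{k-1}$. By \eqref{Eq:CT}, $2^k\mid\tilde f_\lambda$ for
$|\lambda-\alpha|\le k$. Hence the defect at $\alpha$ is at least
$k\ge\frac12\log_2\alpha$.
\end{remark}

\section{The Newton polygon}
\label{Sec:Newton}

\noindent We turn to Case (C), where $p\nmid\tilde m$. Let
$a_1\le\dots\le a_\nu$ be the leading parameters divided by $m$. They lie in
$\tilde m^{-1}\Z\cap(0,1]$, and the multiplicity of a fraction in this list
depends only on its reduced denominator. In particular, multiplication by $p$
permutes the list modulo $1$. With $(a)_\lambda=a(a+1)\cdots(a+\lambda-1)$,
Equation \eqref{Eq:Tilde} gives
\begin{equation}\label{Eq:Hyp}
\tilde g_\lambda=\frac{(a_1)_\lambda\cdots(a_\nu)_\lambda}{\lambda!}
\prod_{i=0}^{\lambda-1}U(i),
\end{equation}
where $U\in\Z[x]$ is a non-zero constant modulo $p$. We use the step function
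of Landau and Christol (cf.\ \cite{Christol}),
\[
\Delta(x)=\sum_{j=1}^\nu\lfloor x+1-a_j\rfloor-\lfloor x\rfloor.
\]
On $[0,1)$ it counts the $j$ with $a_j\le x$, and
$\Delta(x+1)=\Delta(x)+\nu-1$.

The factors of $(a_j)_\lambda$ are the elements of $a_j+\Z$ in $(0,\lambda]$.
Those divisible by $p^i$ in $\Z_p$ are the $p^i(a'+r)$ with $r\in\Z$ and
$0\le r\le\lambda/p^i-a'$, where $a'\in\tilde m^{-1}\Z\cap(0,1]$ satisfies
$p^ia'\equiv a_j\pmod1$. Summing over $i$ and $j$, we obtain
\begin{equation}\label{Eq:Val}
v_p(g_\lambda)=\beta\lambda+\sum_{i\ge1}\Delta(\lambda/p^i)
=\sigma_\infty\lambda+\sum_{i\ge1}\xi(\lambda/p^i),
\end{equation}
where $\xi(x)=\Delta(x)-(\nu-1)x$ has period $1$.

\begin{lemma}\label{Lem:sigma}
In Case {\em(C)}, $G\in\Z_p[[z]]$, the number $\sigma$ is rational, and
$1/p\le\sigma\le\sigma_\infty$. If $p\nmid m$ and $p>m/k_1$, then
$1\le d=d_1\le p-1$, Formula \eqref{Eq:sigmaExpl} holds, and
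$\sigma<\sigma_\infty$. Otherwise $d=0$.
\end{lemma}

\begin{proof}
For $x\ge0$ we have $\Delta(x)\ge0$, with equality exactly for $x<a_1$. The
last sum in \eqref{Eq:Val} is $O(\log\lambda)$. So $G\in\Z_p[[z]]$, $d$ is
finite, $\sigma\le\sigma_\infty$, and the infimum in \eqref{Eq:sigma} is
attained if $\sigma<\sigma_\infty$. Thus $\sigma$ is rational. If $p\mid m$,
then $\beta\ge(\nu-1)t\ge1$, so $d=0$ and $\sigma\ge1$.

Let $p\nmid m$. Then $v_p(g_\lambda)=0$ means $\lambda<pa_1$, so $d=d_1$,
which is positive exactly if $p>m/k_1$. For $d<\lambda\le d+p$ and $n\ge0$,
\begin{equation}\label{Eq:Shift}
v_p(g_{\lambda+np})\ge\Delta(\lambda/p)+n(\mu-1)\ge n+1,
\end{equation}
whence $\sigma\ge1/p$.

Suppose that the integer $1/a_1=m/k_1$ is less than $p$. Then
$d+p<pa_1+p(p-1)a_1=p^2a_1$, so $v_p(g_\lambda)=\Delta(\lambda/p)$ for
$\lambda\le d+p$. This value is $\#\{j:d_j<\lambda\}$ for $\lambda<p$, and
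$\mu-1$ for $p\le\lambda\le d+p$. The minimum of
$v_p(g_\lambda)/(\lambda-d)$ over $d<\lambda\le d+p$ is therefore the
right-hand side of \eqref{Eq:sigmaExpl}. It is at most
$(\mu-1)/p<\sigma_\infty$, so by \eqref{Eq:Shift} it equals $\sigma$.
\end{proof}

The Newton polygon of $G$ thus starts with a horizontal segment of length $d$,
continues with slope $\sigma$, and has limiting slope $\sigma_\infty$. Let
$0\le s<\sigma_\infty$. The Weierstrass preparation theorem
\cite[Ch.~IV, \S4]{Koblitz} gives
\begin{equation}\label{Eq:Weier}
G(z)=\Big(1+\sum_{\lambda\ge1}u_\lambda z^\lambda\Big)
\prod_{v_p(\gamma_i)\le s}(1-\gamma_iz),\qquad v_p(u_\lambda)>s\lambda,
\end{equation}
where the finitely many $v_p(\gamma_i)$ are the slopes up to $s$, counted
according to horizontal length. Let $\gamma_1,\dots,\gamma_d$ be the units
among the $\gamma_i$. Then $Q(z)=\prod_{i\le d}(1-\gamma_iz)$ lies in
$\Z_p[z]$, and $Q\equiv G\pmod p$. Put
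\[
s_\lambda=\gamma_1^\lambda+\dots+\gamma_d^\lambda\quad(\lambda\in\Z),\qquad
r_\lambda=f_\lambda+ms_\lambda\quad(\lambda\ge1).
\]

\begin{lemma}\label{Lem:C}
In Case {\em(C)} we have $v_p(r_\lambda)\ge t+\sigma\lambda$. The number
$\omega(\alpha)$ is the least period of $(s_\lambda)$ modulo $p^\alpha$, and
\begin{equation}\label{Eq:Pre}
\lambda_0(\alpha)=\max\big(\{0\}\cup\{\lambda\ge1:v_p(r_\lambda)<\alpha\}\big).
\end{equation}
If $\sigma<\sigma_\infty$, the defect is ultimately periodic.
\end{lemma}

\begin{proof}
The logarithmic derivative of \eqref{Eq:Weier} shows that
\begin{equation}\label{Eq:Power}
v_p\Big(f_\lambda+m\sum_{v_p(\gamma_i)\le s}\gamma_i^\lambda\Big)
\ge t+s\lambda.
\end{equation}
Letting $s$ increase to $\sigma$ gives the first claim. The next two follow,
since $(s_\lambda)$ is purely periodic modulo $p^\alpha$, and vanishes if
$p\mid m$.

Let $\sigma<\sigma_\infty$. Choose $\varpi$ of valuation $\sigma$, and put
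$w_\lambda=\sum_{v_p(\gamma_i)=\sigma}(\gamma_i/\varpi)^\lambda$. Apply
\eqref{Eq:Power} with $s$ slightly larger than $\sigma$. For each fixed $C$ and
all large $\lambda$, we get
\[
\min\{v_p(r_\lambda)-t-\sigma\lambda,\,C\}=\min\{v_p(w_\lambda),\,C\}.
\]
The right-hand side is purely periodic for $\lambda\ge0$, and $w_0\ne0$.
Taking $C>v_p(w_0)$, we see that $v_p(r_\lambda)-\sigma\lambda$ is bounded on
an arithmetic progression. So the defect is bounded, by $C_0$ say, and only
$\lambda\ge\alpha/\sigma-C_0$ matter in \eqref{Eq:Pre}. Now take
$C=\sigma C_0$, and let $T$ be a period of the right-hand side with
$\sigma T\in\Z$. Then $\lambda_0(\alpha+\sigma T)=\lambda_0(\alpha)+T$ for
large $\alpha$.
\end{proof}

The case $\sigma=\sigma_\infty$ does occur. For $\PSL_2(\Z)$ we have
$(a_1,a_2)=(\frac16,\frac56)$, and
$4\Delta(x)\ge\lfloor5x\rfloor-\lfloor x\rfloor$. So \eqref{Eq:Val} gives
$v_5(g_\lambda)\ge\lambda/4$. The next two sections deal with this case.

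\section{The main lemma}
\label{Sec:Gap}

\noindent We prove a gap theorem for power series over finite rings. The use
of divided derivatives and of bounded solutions is in the spirit of Dwork's
theory of $p$-adic differential equations \cite{DGS}, but we need no results
from that theory.

Let $\OO=\Z_p[\pi]$, where $\pi^{p-1}=-p$, and recall that $p\nmid\tilde m$.
Fix $k\ge1$ and put
\[
\Lambda=\OO/\pi^k\OO,\qquad R=\Lambda[z^{\pm1}],\qquad
\hat R=\Lambda((z^{-1/\tilde m})).
\]
The ring $\hat R$ is flat over $R$. On these rings and on $\Lambda((z))$ we
have the operators $\theta_j=\binom\theta j$, which multiply $z^n$ by
$\binom nj\in\Z_p$. They obey the Leibniz rule
\[
\theta_j(fx)=\sum_{i=0}^j\theta_i(f)\,\theta_{j-i}(x).
\]

A \emph{$\theta$-module} is a finitely generated $R$-module $\M$ with
$\Lambda$-linear maps $\theta_0=\mathrm{id}$, $\theta_1$, $\theta_2,\dots$
obeying this rule for $f\in R$ and $x\in\M$. The same rule defines the
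$\theta_j$ on tensor products, including $\hat R\otimes_R\M$. An element is
\emph{horizontal} if it is killed by all $\theta_j$ with $j\ge1$. Given
generators $x_1,\dots,x_T$ of $\M$, let $\M_n$ be the $\Lambda$-span of the
$z^ix_r$ with $|i|\le n$. We call $\M$ \emph{tame} if
\begin{enumerate}
\item[(T1)] there is $C$ with $\theta_jx_r\in\M_{j+C}$ for all $j$ and $r$;
\item[(T2)] $\hat R\otimes_R\M$ is spanned over $\hat R$ by horizontal
elements.
\end{enumerate}
By the Leibniz rule, (T1) implies that $\theta_jx\in\M_{j+O(1)}$ for each
$x\in\M$. So it does not depend on the generators. A series in $\Lambda((z))$
is \emph{tame} if it lies in a tame $\theta$-submodule of $\Lambda((z))$.

\begin{lemma}\label{Lem:Closure}
{\em(i)} An $\hat R$-submodule $\N$ of $\hat R^T$ which is stable under all
$\theta_j$ is spanned by constant vectors.

{\em(ii)} Tameness passes to quotients, finite direct sums, tensor products
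and $\theta$-submodules. The tame series form an $R$-algebra stable under
all $\theta_j$.
\end{lemma}

\begin{proof}
(i) Write $u=z^{-1/\tilde m}$, and let $V\subseteq\Lambda^T$ be spanned by all
coefficients of elements of $\N$. Take $x=\sum x_nz^n\in\N$ and an exponent
$n_0$. By Mahler's theorem, the indicator function of $n_0+p^l\Z_p$ is, modulo
$\pi^k$, a finite linear combination of the $\binom nj$. So the part of $x$
with exponents in this class lies in $\N$. Taking $l$ large and dividing by
$z^{n_0}$, we get an element of $\N$ in $x_{n_0}+uV[[u]]$. By Nakayama's
lemma, $V[[u]]\subseteq\N$. Hence $\N=V((u))$.

(ii) The first three constructions are immediate. Let $\N$ be a
$\theta$-submodule of a tame module $\M$. The graded module
$\bigoplus_n\M_n\tau^n$ is finitely generated over the Noetherian ring
$\Lambda[\tau,\tau z,\tau/z]$. So is its submodule
$\bigoplus_n(\N\cap\M_n)\tau^n$, which gives
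\begin{equation}\label{Eq:Rees}
\N\cap\M_n\subseteq\N_{n+O(1)}.
\end{equation}
This proves (T1) for $\N$. By (T2) for $\M$, there is a surjection
$\hat R^T\to\hat R\otimes\M$, for some $T$, commuting with the $\theta_j$.
Applying (i) to the preimage of $\hat R\otimes\N$ proves (T2) for $\N$.
Finally, sums and products of submodules of $\Lambda((z))$ are quotients of
direct sums and tensor products.
\end{proof}

The point of the next lemma is that $\delta$ depends neither on $k$ nor on the
series.

\begin{lemma}\label{Lem:Main}
Let $0<\varepsilon<1$, and let $\delta$ be an integer with
$p^\delta\ge4p\tilde m/\varepsilon$. Let $\Psi=\sum\psi_nz^n\in\Lambda((z))$
be tame. Suppose that, for infinitely many positive integers $N$, we have
$\psi_n=0$ whenever $|n-N|\le\varepsilon N$. Then $p^\delta\psi_n=0$ for all
large $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Closure}, $\M=\sum_jR\,\theta_j\Psi$ is tame. Choose
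generators $x_r$ among the $\theta_j\Psi$; they share the gaps of $\Psi$.
Write $1\otimes\Psi=\sum_ib_iw_i$, a finite sum with $b_i\in\hat R$ and $w_i$
horizontal. These choices do not depend on $N$.

Let $N$ be large and as in the hypothesis. Denote by $[x]$ the part of a
series $x$ with exponents at most $N$. Because of the gap,
\[
[z^ix_r]=z^i[x_r]\qquad\text{for }|i|\le\varepsilon N.
\]
The module of relations between the $x_r$ is finitely generated. So, for large
$N$, there is an $R$-linear map $\rho:\M\to R$ with $\rho(x_r)=[x_r]$, and
$\rho(x)=[x]$ for all $x\in\M_{\lfloor\varepsilon N\rfloor}$.

Define $l$ by $p^l\le\varepsilon N/2<p^{l+1}$. Truncation commutes with the
$\theta_j$, so (T1) gives $\rho(\theta_jx_r)=\theta_j\rho(x_r)$ for
$j\le p^l$. By the Leibniz rule, the extension
$\rho:\hat R\otimes\M\to\hat R$ commutes with $\theta_j$ for $j\le p^l$. Thus,
if $\rho(w_i)=\sum_nc_nz^n$, then
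\[
\binom njc_n=0\qquad\text{for }1\le j\le p^l.
\]
The exponents occurring in $\rho(w_i)$ are at most $N+O(1)\le2N$. Let
$n\in\tilde m^{-1}\Z$ with $0<n\le2N$. Then
$p^{v_p(n)}\le2\tilde mN\le p^{l+\delta}$. For $j=p^{\min(v_p(n),l)}$, the
number $\binom{n-1}{j-1}=\prod_{0<r<j}(n-r)/r$ is a unit. So $\binom nj$ has
valuation $v_p(n/j)\le\delta$, and $p^\delta c_n=0$.

Hence $p^\delta\rho(w_i)$ has no terms with positive exponent. The exponents
in
\[
p^\delta[\Psi]=\sum_ib_i\,p^\delta\rho(w_i)
\]
are therefore bounded above independently of $N$. Now let $N\to\infty$.
\end{proof}

\section{The case of a straight Newton polygon}
\label{Sec:Straight}

\noindent Assume that we are in Case (C) with $\sigma=\sigma_\infty$. By
Lemma~\ref{Lem:sigma} we have $d=0$, so
$v_p(g_\lambda)\ge\sigma_\infty\lambda$ for all $\lambda$. By \eqref{Eq:Hyp},
this says that
\[
h_\lambda=\pi^{-(\nu-1)\lambda}\,
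\frac{(a_1)_\lambda\cdots(a_\nu)_\lambda}{\lambda!}\in\OO.
\]
The series $H=\sum h_\lambda z^\lambda$ solves the equation
\begin{equation}\label{Eq:ODE}
(\theta+a_1)\cdots(\theta+a_\nu)Y=\pi^{\nu-1}z^{-1}\theta Y.
\end{equation}
Put $u(\lambda)=\prod_{i<\lambda}U(i)/U(0)$. Its factors lie in $1+p\Z_p$ and
have period $p^k$ modulo $p^k$, so $u$ has period $p^{2k}$ modulo $p^k$. Thus
$u$ extends to a continuous function $\Z_p\to1+p\Z_p$. Let
\[
H^*=\sum_{\lambda\ge0}u(\lambda)h_\lambda z^\lambda,\qquad
\Phi=\frac{\theta H^*}{H^*}=\sum_{\lambda\ge1}\phi_\lambda z^\lambda\in\OO[[z]].
\]
Since $H^*$ arises from $G$ by rescaling $z$, we have
\begin{equation}\label{Eq:phi}
v_p(f_\lambda)=t+\sigma\lambda+v_p(\phi_\lambda).
\end{equation}

Let $\OO_\E$ be the ring of series $\sum_{n\in\tilde m^{-1}\Z}c_nz^n$ with
$c_n\in\OO$ and $c_n\to0$ as $n\to+\infty$. It is a complete discrete
valuation ring with uniformiser $\pi$, and $\OO_\E/\pi^k\OO_\E=\hat R$. Put
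$\E=\OO_\E[1/\pi]$ and $\K=\OO[1/\pi]$.

\begin{lemma}\label{Lem:Infty}
Equation \eqref{Eq:ODE} has $\nu$ solutions in $\E$ which are linearly
independent over $\K$. Moreover, $\phi_\lambda$ does not tend to $0$.
\end{lemma}

\begin{proof}
Let $l\to\infty$ subject to $p^l\equiv1\pmod{\tilde m}$. The integers
$n_j=a_j(p^l-1)$ tend to $-a_j$ in $\Z_p$. By \eqref{Eq:Val},
$v_p(h_\lambda)=\sum_{i\ge1}\xi(\lambda/p^i)$. The function $\xi$ is linear
between consecutive points of $\tilde m^{-1}\Z$. So $\xi(n_j/p^i)$ equals
$\xi(a_jp^{l-i}-0)+O(p^{-i})$ for $i\le l$, and is $O(p^{l-i})$ for $i>l$.
Multiplication by $p$ permutes the $a_j$ modulo $1$, and we obtain
\[
0\le\sum_{j=1}^\nu v_p(h_{n_j})=l\,\Xi+O(1),
\]
where
\[
\Xi=\sum_j\xi(a_j-0)=\#\{(i,j):a_i<a_j\}-(\nu-1)\sum_ja_j.
\]
The first term is at most $\binom\nu2$, with equality only if the $a_j$ are
distinct. By symmetry, $\sum a_j\ge\nu/2$, with equality only if no $a_j$
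equals $1$. So $\Xi\le0$, and hence $\Xi=0$. We conclude that the $a_j$ are
distinct and less than $1$, and that each $v_p(h_{n_j})$ stays bounded.

By the recurrence
$\pi^{\nu-1}\lambda h_\lambda=h_{\lambda-1}\prod_r(\lambda-1+a_r)$, the limits
\[
y_{j,i}=\lim_{l\to\infty}h_{n_j-i}/h_{n_j}
\]
exist for all $i\in\Z$, and they vanish for $i<0$. They are bounded, and
$y_{j,0}=1$. So $Y_j=\sum_{i\ge0}y_{j,i}z^{-a_j-i}$ is a non-zero solution of
\eqref{Eq:ODE} in $\E$. The $Y_j$ are independent, since their exponents lie
in distinct classes modulo $\Z$.

Suppose that $\phi_\lambda\to0$, so that $\Phi\in\OO_\E$. For $i\in\Z$,
compare coefficients of $z^{n_1-i}$ in $\theta H^*=\Phi H^*$, divide by
$h_{n_1}$, and let $l\to\infty$. The sums converge uniformly, and we get
$\theta Y^*=\Phi Y^*$ for
\[
Y^*=\sum_{i\ge0}u(-a_1-i)\,y_{1,i}\,z^{-a_1-i}.
\]
Among the terms of $Y^*$ of least valuation, let $c_*z^{-a}$ be the one with
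largest exponent. Then $a>0$, and $Y^*=c_*z^{-a}(1+A)(1+\pi B)$ with
$A\in z^{-1}\OO[[z^{-1}]]$ and $B\in\OO_\E$. Hence
\[
\Phi=-a+\frac{\theta A}{1+A}+\theta\log(1+\pi B)
\]
has constant term $-a\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{Lem:Tame}
There is $D\in\OO[z]$, non-zero modulo $\pi$, such that $D^k\Phi$ is tame
modulo $\pi^k$ for every $k\ge1$.
\end{lemma}

\begin{proof}
\emph{Step 1: $H$ and $H^*$ are tame modulo $\pi^k$.} Let $M$ be the free
$\K[z^{\pm1}]$-module with basis $X,\theta X,\dots,\theta^{\nu-1}X$, where the
symbol $X$ is subject to \eqref{Eq:ODE}. Let
\[
M^0=\sum_{j\ge0}\OO[z^{\pm1}]\,\theta_jX.
\]
This submodule contains the basis and is stable under all $\theta_j$. Scale
the $Y_j$ so that they lie in $\OO_\E$. Their Wronskian is non-zero, so
$X\mapsto(Y_1,\dots,Y_\nu)$ induces an isomorphism $\E\otimes M\cong\E^\nu$
commuting with $\theta$. It maps $M^0$ into $\OO_\E^\nu$. Hence, for some $c'$,
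\[
M^0\subseteq\pi^{-c'}\sum_{i<\nu}\OO[z^{\pm1}]\,\theta^iX,
\]
and $M^0$ is finitely generated. By \eqref{Eq:ODE}, the coordinates of
$\theta_j\theta_rX$ are polynomials in $z^{-1}$ of degree at most $j+r$. The
proof of \eqref{Eq:Rees} works equally over $\OO$. It shows that
$M^0/\pi^kM^0$ satisfies (T1).

The ring $\OO_\E$ is torsion-free over the discrete valuation ring
$\OO[z]_{(\pi)}$, hence flat over $\OO[z^{\pm1}]$. So $L=\OO_\E\otimes M^0$ is
a submodule of $\OO_\E^\nu$, stable under the $\theta_j$, which contains
$\pi^{c''}\OO_\E^\nu$ for some $c''\ge1$. By Lemma~\ref{Lem:Closure}(i),
applied modulo $\pi^{c''}$, the module $L$ is spanned by constant vectors.
Therefore $L/\pi^kL=\hat R\otimes(M^0/\pi^kM^0)$ is spanned by horizontal
elements, which is (T2).

The substitution $X\mapsto H$ maps $M^0/\pi^kM^0$ onto a $\theta$-submodule of
$\Lambda((z))$ containing $H$. So $H$ is tame. So is $H^*$, which by Mahler's
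theorem is a finite linear combination of the $\theta_jH$ modulo $\pi^k$.

\smallskip
\emph{Step 2: $H$ is algebraic modulo $\pi$.} Of $p^l$ consecutive $p$-adic
integers, exactly one, say $p^lx$, is divisible by $p^l$. Their product lies
in $(p^l)!\,x\,(1+p\Z_p)$. By Wilson's theorem,
$(p^l)!\in\pi^{p^l-1}(1+p\Z_p)$. For $0\le r<p^l$ and $n\ge0$, it follows that
\[
h_{r+p^ln}\in h_r\,h'_n\,(1+p\Z_p),\qquad
h'_n=\pi^{-(\nu-1)n}\frac{(a'_1)_n\cdots(a'_\nu)_n}{n!},
\]
where $p^la'_j$ is the multiple of $p^l$ among $a_j+r,\dots,a_j+r+p^l-1$. As
$a'_j\in\tilde m^{-1}\Z\cap(0,2)$, only finitely many sequences $h'$ occur.
The integral scalar multiples of a fixed sequence have at most $p$ different
reductions modulo $\pi$. So there are only finitely many sequences
$(h_{r+p^ln}\bmod\pi)_{n\ge0}$. By Christol's theorem \cite{CKMR}, this
finiteness is equivalent to $H\bmod\pi$ being algebraic over $\F_p(z)$.

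\smallskip
\emph{Step 3: inverting $H^*$.} We have $H^*\equiv H\not\equiv0\pmod\pi$. The
minimal polynomial of this reduction gives a congruence
$H^*B(z,H^*)\equiv D(z)\pmod\pi$, with polynomials $B$ and $D$ over $\OO$ and
$D\not\equiv0$. Expanding $(D-H^*B)^k\equiv0\pmod{\pi^k}$, we see that
$D^k/H^*$ is a polynomial in $z$ and $H^*$ modulo $\pi^k$. By
Lemma~\ref{Lem:Closure}(ii), $D^k\Phi$ is tame.
\end{proof}

\begin{lemma}\label{Lem:NoGap}
For each $\varepsilon\in(0,\frac12)$ there is $k$ such that, for all large
$N$, some $\lambda$ with $|\lambda-N|\le2\varepsilon N$ satisfies
$\phi_\lambda\not\equiv0\pmod{\pi^k}$.
\end{lemma}

\begin{proof}
Suppose not. Then, for every $k$, the reduction of $D^k\Phi$ modulo $\pi^k$
satisfies the hypotheses of Lemma~\ref{Lem:Main}. So $p^\delta D^k\Phi$ is a
polynomial modulo $\pi^k$, with $\delta$ independent of $k$. The ring
$\Lambda[z]/(D^k)$ is finite, so $D^k$ divides some $z^a-z^b$ with $a\ne b$ in
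$\Lambda[z]$. Hence $(p^\delta\phi_\lambda)$ is ultimately periodic modulo
$\pi^k$. It has arbitrarily long runs of zeros, so it is ultimately zero. As
$k$ is arbitrary, $\phi_\lambda\to0$, contrary to Lemma~\ref{Lem:Infty}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Pre}}
\label{Sec:PfPre}

\noindent In Cases (A) and (B), put $r_\lambda=f_\lambda$. By
\eqref{Eq:Lower} and Lemma~\ref{Lem:C}, the inequality
$v_p(r_\lambda)\ge t+\sigma\lambda$ and Formula \eqref{Eq:Pre} then hold in
all three cases. This gives the upper bound. Part (i) follows from
Lemma~\ref{Lem:A}.

In Case (B), Lemma~\ref{Lem:B} shows that $\tilde f_\lambda$ is a unit for
infinitely many $\lambda$. For these, the upper bound is attained at
$\alpha=t+\sigma\lambda+1$. For general large $\alpha$, take
$k=\lfloor\log_p(b\alpha)\rfloor+1$, and apply Lemma~\ref{Lem:B} to the
interval of length $Ck$ ending at $(\alpha-t-k)/\sigma$. This yields a
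$\lambda\ge\alpha/\sigma-O(\log\alpha)$ with $v_p(f_\lambda)<\alpha$, and (ii)
follows.

Case (C) with $\sigma<\sigma_\infty$ is covered by Lemma~\ref{Lem:C}. Let
$\sigma=\sigma_\infty$, so that $r_\lambda=f_\lambda$. By
Lemma~\ref{Lem:Infty} and \eqref{Eq:phi}, $v_p(f_\lambda)-\sigma\lambda$ is
bounded on an infinite set of $\lambda$. The defect is then bounded on the
corresponding set of $\alpha=v_p(f_\lambda)+1$. Given $\varepsilon$, choose
$k$ as in Lemma~\ref{Lem:NoGap}, and let
\[
N=\Big\lfloor\frac{\alpha-t-k}{(1+2\varepsilon)\sigma}\Big\rfloor.
\]
For large $\alpha$ we obtain a $\lambda\ge(1-2\varepsilon)N$ with
$v_p(f_\lambda)<t+\sigma\lambda+k\le\alpha$. As $\varepsilon$ is arbitrary,
the defect is $o(\alpha)$.

The last assertion of the theorem is part of Lemma~\ref{Lem:sigma}.\qed

\section{Proof of Theorem~\ref{Thm:Per}}
\label{Sec:PfPer}

\noindent (i) If $p\mid m$ and $\mu_p\ge2$, then $\beta>0$, and
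\eqref{Eq:Lower} applies. In the other case $d=0$, and Lemma~\ref{Lem:C}
applies.

\smallskip
(ii) We are in Case (A) with $\beta=0$. Write $K=\eta K_1$, where $\eta$ is a
root of unity of order $\omega_*$ and $K_1\in1+p\Z_p$. By Lemma~\ref{Lem:A},
$f_\lambda=\eta^\lambda\chi(\lambda)$ for $\lambda\ge1$, where
$\chi(x)=kK_1^x\psi(x)$ is locally analytic on $\Z_p$, and
\[
v_p\big(\chi(x+n)-\chi(x)\big)\ge v_p(n)+1.
\]
So $(f_\lambda)$ is purely periodic modulo $p^\alpha$, with period
$\omega_*p^{\alpha-1}$.

Let $\alpha>t$. Since $\chi\equiv k\pmod{p^{t+1}}$, every period is a multiple
of $\omega_*$. Hence $\omega(\alpha)=\omega_*p^l$, with $l$ minimal such that
$\chi(x+p^l)\equiv\chi(x)\pmod{p^\alpha}$ for all $x\in\Z_p$. By
\eqref{Eq:Ric} we have $f_{\lambda+1}\ge(m\lambda)^{\mu-1}f_\lambda>0$, so
$\chi$ takes infinitely many values. Being locally analytic and not locally
constant, $\chi$ has a non-zero derivative. Put $c=\min_xv_p(\chi'(x))$. As
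$p^{-l}(\chi(x+p^l)-\chi(x))\to\chi'(x)$ uniformly, we get $l=\alpha-c$ for
large $\alpha$.

If $p$ is odd, then $v_p(K_1^n-1)=w+v_p(n)$. For $w<2t$, Lemma~\ref{Lem:A}
therefore gives $v_p(\chi(x+n)-\chi(x))=t+w+v_p(n)$. This is the explicit
formula.

\smallskip
(iii) By Lemma~\ref{Lem:C} we have to find the least period of $(s_\lambda)$.
Let $r$ be the largest multiplicity of a zero of $Q$ modulo $p$. Since
$r\le d\le p-1$, all multiplicities are non-zero in $\F_p$. Linear
independence of characters now gives $\omega(1)=\omega_*$.

The ring $A=\Z_p[x]/\big(\prod_{i\le d}(x-\gamma_i)\big)$ acts on
$s=(s_\lambda)_{\lambda\in\Z}$, with $x$ acting as the shift. For $a\in A$ put
$V(a)=\min_\lambda v_p((as)_\lambda)$. Then $V(ab)\ge V(a)$, with equality if
$b$ is a unit, and $V(pa)=V(a)+1$. An integer $n$ is a period modulo
$p^\alpha$ if, and only if, $V(x^n-1)\ge\alpha$.

Let $y_l=x^{\omega_*p^l}-1$. Then $y_0^r\in pA$, so $y_0$ lies in the Jacobson
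radical of $A$. By the binomial theorem,
\[
y_{l+1}\in y_l\,\big(p+y_l^{p-1}+py_lA\big).
\]
For $l=0$ this shows that $y_1\in py_0A$, and that $y_1\in py_0A^\times$ if
$r\le p-2$. For $l\ge1$ it then shows that $y_{l+1}\in py_lA^\times$. Put
\[
c_0=V(y_0)\ge1,\qquad c=V(y_1)-1\ge c_0.
\]
Then $V(y_l)=c+l$ for $l\ge1$. Hence $\omega(\alpha)=\omega_*$ for
$\alpha\le c_0$, and $\omega(\alpha)=\omega_*p^{\max(1,\alpha-c)}$ for
$\alpha>c_0$. Moreover, $c=c_0$ unless $r=p-1$.

Suppose that $r=p-1$. Then $d=p-1$, so $k_1/m>(p-1)/p\ge\frac12$. This forces
$k_1=m$, and $g_\lambda=(m^\lambda\lambda!)^{\mu-1}$. Also,
$Q\equiv(1-\gamma z)^{p-1}\equiv\sum_{\lambda<p}\gamma^\lambda z^\lambda$
modulo $p$ for some $\gamma$. Thus $\lambda^{\mu-1}\equiv1\pmod p$ for
$0<\lambda<p$, that is, $(p-1)\mid(\mu-1)$.

Finally, $c=\infty$ holds if, and only if, $s$ is periodic in $\Z_p$. By
independence of characters, this means that $\gamma_1,\dots,\gamma_d$ are
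roots of unity.\qed

\section{Proof of Theorem~\ref{Thm:Wall}}

\noindent All parameters equal $m$, so $g_\lambda=(m^\lambda\lambda!)^{\mu-1}$
and $d=p-1$. We keep the notation of the previous proof, suppose that $c\ge2$,
and derive a contradiction. Put
\[
W=-m^{p-1}(p-1)!\equiv1\pmod p.
\]

Let $G_0=\sum_{\lambda<p}g_\lambda z^\lambda$. Then
$G\equiv G_0\,(1+g_pz^p)\pmod{p^2}$. By \eqref{Eq:Weier}, $Q$ and $G_0$
therefore generate the same ideal of $(\Z/p^2\Z)[z]$. Both have degree $p-1$,
unit leading coefficient and constant term $1$. So $Q\equiv G_0\pmod{p^2}$,
and in particular
\[
\gamma_1\cdots\gamma_d\equiv(-W)^{\mu-1}\pmod{p^2}.
\]
Since $y_1\in pA$, we have $\log(1+y_1)\in y_1A$, whence
$V(\log(1+y_1))\ge c+1\ge3$. The term of index $0$ of the sequence
$\log(1+y_1)\,s$ is $p\log\big((\gamma_1\cdots\gamma_d)^{\omega_*}\big)$. It
follows that
\begin{equation}\label{Eq:W1}
W^{\mu-1}\equiv1\pmod{p^2}.
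\end{equation}
This contradicts the second hypothesis of the theorem.

Now let $\mu=2$. Then $c_0=c\ge2$, so $\omega_*$ is a period of $s$ modulo
$p^2$. For $j\ge0$ put $q_j(z)=\prod_{i\le d}(1-\gamma_i^{-p^j}z)\in\Z_p[z]$.
Reversing the coefficients of $Q$, we find
\[
q_0(z)\equiv\sum_{i=0}^{p-1}\frac{(z/m)^i}{(p-1)(p-2)\cdots(p-i)}\pmod{p^2}.
\]
In particular, $s_{-1}\equiv(1+p)/m\pmod{p^2}$. Let $E(z)=\sum_{i<p}z^i/i!$.
As Frobenius permutes the zeros modulo $p$, we have
$q_j(z)\equiv q_0(z)\equiv E(-z/m)\pmod p$. So
$\log q_j(z)-\log E(-z/m)\in p\Z_p[[z]]$. Since
$\log E(z)=z-z^p/p!+O(z^{p+1})$, comparison of the coefficients of $z^p$ gives
\[
s_{-p^{j+1}}\equiv-\frac1{m^p(p-1)!}=\frac1{mW}\pmod{p^2}.
\]
Choose $j$ with $p^{j+1}\equiv1\pmod{\omega_*}$. Then
$s_{-p^{j+1}}\equiv s_{-1}\pmod{p^2}$, so $W\equiv1-p\pmod{p^2}$. This
contradicts \eqref{Eq:W1}.

Hence $c_0=c=1$ in both cases, and Theorem~\ref{Thm:Per}(iii) applies.\qed

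\section{Proof of Theorem~\ref{Thm:Main}}
\label{Sec:PfMain}

\noindent Part (i) was obtained in the proof of Theorem~\ref{Thm:Per}(ii). In
the situation of (ii), either we are in Case (A) or (B) and $\sigma=\beta$ is
a positive integer, or we are in Case (C) and Lemma~\ref{Lem:sigma} applies.
So $\sigma$ is rational and at least $1/p$, and the remaining claims follow
from Theorem~\ref{Thm:Pre}. Part (iii) follows from Theorem~\ref{Thm:Per},
whose three cases exhaust the pairs under consideration.\qed

\begin{thebibliography}{99}

\bibitem{Amice} Y. Amice, Interpolation $p$-adique, \emph{Bull. Soc. Math.
France} \textbf{92} (1964), 117--180.

\bibitem{Christol} G. Christol, Fonctions hyperg\'eom\'etriques born\'ees,
\emph{Groupe d'\'etude d'analyse ultram\'etrique} \textbf{14} (1986/87),
Exp.~8.

\bibitem{CKMR} G. Christol, T. Kamae, M. Mend\`es France and G. Rauzy, Suites
alg\'ebriques, automates et substitutions, \emph{Bull. Soc. Math. France}
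\textbf{108} (1980), 401--419.

\bibitem{DGS} B. Dwork, G. Gerotto and F. J. Sullivan, \emph{An Introduction
to $G$-Functions}, Princeton University Press, 1994.

\bibitem{EMS} A.-M. Ernvall-Hyt\"onen, T. Matala-aho and L. Sepp\"al\"a,
Euler's divergent series in arithmetic progressions, arXiv:1809.03859.

\bibitem{KKM} M. Kauers, C. Krattenthaler and T. W. M\"uller, A method for
determining the mod-$2^k$ behaviour of recursive sequences, with applications
to subgroup counting, \emph{Electron. J. Combin.} \textbf{18}(2) (2012),
Article P37.

\bibitem{Koblitz} N. Koblitz, \emph{$p$-adic Numbers, $p$-adic Analysis, and
Zeta-Functions}, 2nd ed., Springer, 1984.

\bibitem{KM2} C. Krattenthaler and T. W. M\"uller, A Riccati differential
equation and free subgroup numbers for lifts of $\PSL_2(\Z)$ modulo prime
powers, arXiv:1211.2947.

\bibitem{KM} C. Krattenthaler and T. W. M\"uller, Periodicity of free subgroup
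numbers modulo prime powers, \emph{J. Algebra} \textbf{452} (2016), 372--389;
arXiv:1404.1258.

\bibitem{KM3} C. Krattenthaler and T. W. M\"uller, Free subgroup numbers
modulo prime powers: the non-periodic case, arXiv:1602.08723.

\bibitem{Mu} T. W. M\"uller, Combinatorial aspects of finitely generated
virtually free groups, \emph{J. London Math. Soc.} (2) \textbf{44} (1991),
75--94.

\bibitem{MuPu} T. W. M\"uller and J.-C. Schlage-Puchta, Modular arithmetic of
free subgroups, \emph{Forum Math.} \textbf{17} (2005), 375--405.

\bibitem{Wall} D. D. Wall, Fibonacci series modulo $m$, \emph{Amer. Math.
Monthly} \textbf{67} (1960), 525--532.

\bibitem{Ward} M. Ward, The arithmetical theory of linear recurring series,
\emph{Trans. Amer. Math. Soc.} \textbf{35} (1933), 600--628.

\end{thebibliography}

\end{document}
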